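\documentclass[10pt]{amsart}
\usepackage[margin=1.13in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}

\title[A short proof of decay for Boltzmann without cutoff]{A short proof of pointwise velocity decay for the Boltzmann equation without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
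Imbert, Mouhot and Silvestre proved that solutions of the inhomogeneous Boltzmann equation without cutoff propagate and generate pointwise polynomial decay in velocity, as long as their mass, energy and entropy densities are under control. We give a short, self-contained proof of their theorem in the whole range $0\le\gamma+2s\le2$. Its three parts follow from one inequality for the collision operator at a maximum point of $(1+|v|^2)^{q/2}f$. The proof uses neither a cone of non-degeneracy nor a previous $L^\infty$ bound. That bound comes out as the case $q=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Boltzmann equation}

Let $d\ge2$. The density $f=f(t,x,v)\ge0$ of a dilute gas in the periodic box $\T^d$ obeys
\begin{equation}\label{e:boltzmann}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad
Q(f,f)(v)=\int_{\R^d}\int_{\Sp}\big[f(v'_*)f(v')-f(v_*)f(v)\big]B\dd\sigma\dd v_*,
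\end{equation}
where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad
\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We take the collision kernels of \cite{IMS}, which can be written as
\begin{equation}\label{e:B}
B=|v-v_*|^\gamma\, b,\qquad
b=\big(\sin\tfrac\theta2\big)^{1-d-2s}\big(\cos\tfrac\theta2\big)^{\gamma+2s+1}\,\tilde b(\cos\theta),
\qquad 0<\tilde b_0\le\tilde b\le\tilde b_1 .
\end{equation}
Since $b$ is not integrable at $\theta=0$, the integral in \eqref{e:boltzmann} means the limit of the integrals over $\{\theta>\eps\}$. Throughout the paper,
\begin{equation}\label{e:range}
s\in(0,1)\qquad\text{and}\qquad \nu:=\gamma+2s\in[0,2].
\end{equation}
In particular $-2<\gamma<2$. One speaks of \emph{hard potentials} if $\gamma>0$, and of \emph{moderately soft potentials} otherwise.

\subsection{The question at hand}

Conditional regularity theory studies solutions that satisfy, at every $(t,x)$, the hydrodynamic bounds
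\begin{equation}\label{e:hydro}
0<m_0\le\int_{\R^d}f\dd v\le M_0,\qquad
\int_{\R^d}f|v|^2\dd v\le E_0,\qquad
\int_{\R^d}f\ln f\dd v\le H_0 .
\end{equation}
Imbert and Silvestre showed that these bounds lead to $C^\infty$ estimates; see the survey \cite{IS}. One step of their programme turns the integral bounds \eqref{e:hydro} into pointwise decay in $v$. That step is the main theorem of Imbert, Mouhot and Silvestre \cite{IMS}. Our purpose is to give it a simpler proof.

\subsection{Known results on pointwise decay}

Pointwise bounds for the homogeneous equation with cutoff go back to Carleman \cite{Car}. Gamba, Panferov and Villani \cite{GPV} obtained Gaussian bounds by a comparison principle. Without cutoff, Silvestre \cite{Sil} deduced an $L^\infty$ bound from \eqref{e:hydro} when $\gamma+2s>0$. He combined a cone of directions on which the kernel is bounded below with a nonlinear maximum principle, of the kind used by Constantin and Vicol \cite{CV}. The proof in \cite{IMS} builds on both the cone and the $L^\infty$ bound.

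Later work has varied the setting. Cameron and Snelson \cite{CS} treated $\gamma+2s>2$. Fern\'andez-Real, Ros-Oton and Weidner \cite{FRW} worked with pressure and moment bounds for hard potentials. Henderson, Snelson and Tarfulea \cite{HST1,HST2} propagated polynomial decay for soft potentials; the weight $(1+|v|^2)^{-q/2}$ used below already serves as a barrier in their work. In bounded domains, Ouyang and Silvestre \cite{OS} proved the $L^\infty$ bound by an integral method, and Imbert and Loher \cite{IL} generated decay of order at most $d+1$ when $0<\gamma+2s\le1$. Recently Golding, Henderson and Silvestre \cite{GHS} used a contact point estimate to propagate decay of high order, with \eqref{e:hydro} replaced by the time integrability of a weighted $L^\infty$ norm. We are not aware of a second proof of the complete statement below.

\subsection{Main result}

\begin{defn}[Classical solutions with rapid decay]\label{d:sol}
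Let $T\in(0,\infty]$. A \emph{classical solution with rapid decay} is a continuous function $f\ge0$ on $[0,T]\times\T^d\times\R^d$ which is differentiable in $(t,x)$, twice differentiable in $v$, solves \eqref{e:boltzmann} pointwise, and is such that $(1+|v|)^qf$ is bounded for each $q$. If $T=\infty$, only finite times are meant.
\end{defn}

We call a constant \emph{universal} if it depends only on $d$, on the parameters $\gamma,s,\tilde b_0,\tilde b_1$ of the kernel, and on $m_0,M_0,E_0,H_0$.

\begin{thm}[Imbert, Mouhot and Silvestre \cite{IMS}]\label{t:main}
Assume \eqref{e:B} and \eqref{e:range}. Let $f$ be a classical solution with rapid decay, with initial value $f_0$, which satisfies \eqref{e:hydro} on $[0,T]\times\T^d$.
\begin{enumerate}
\item\label{i:prop} \textbf{Propagation.} There is a universal $q_0$ with the following property. If $q\ge q_0$ and $f_0\le C_0(1+|v|)^{-q}$, then
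\[
f(t,x,v)\le N(1+|v|)^{-q}\qquad\text{on }[0,T]\times\T^d\times\R^d,
\]
where $N$ depends only on $C_0$, $q$ and universal constants.
\item\label{i:hard} \textbf{Appearance for hard potentials.} If $\gamma>0$, then for every $q>0$,
\[
f(t,x,v)\le N\big(1+t^{-\beta}\big)(1+|v|)^{-q}\qquad\text{on }(0,T]\times\T^d\times\R^d,
\]
where $\beta=\frac d{2s}+\frac{(q-d-1)_+}{\gamma}$ and $N$ depends only on $q$ and universal constants.
\item\label{i:soft} \textbf{Appearance for moderately soft potentials.} If $\gamma\le0$, then for a universal $N$,
\[
f(t,x,v)\le N\big(1+t^{-\frac d{2s}}\big)(1+|v|)^{-d-1-\frac{d\gamma}{2s}}\qquad\text{on }(0,T]\times\T^d\times\R^d .
\]
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}
\item No constant depends on $T$ or on the qualitative bounds of Definition~\ref{d:sol}. As in \cite{IMS}, continuity and rapid decay are there to produce a first contact point. We do not revisit the variants with weaker qualitative decay in \cite[Section~5]{IMS}.
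\item The proof also gives \eqref{i:prop} for $0\le q\le d+1$. The exponent $\beta$ in \eqref{i:hard} is smaller than the value $\frac d{2s}+\frac q\gamma$ found in \cite{IMS} for large $q$.
\end{enumerate}
\end{remarks}

\subsection{Strategy of proof}

Write $\br v=(1+|v|^2)^{1/2}$. Suppose that $\br\cdot^qf$ is maximal at $v$, and put $X=\br v^{d+1}f(v)$. For $0\le q\le d+1$ and for $q\ge d+3$ we prove
\begin{equation}\label{e:master}
\frac{Q(f,f)(v)}{\br v^\gamma f(v)}\le C-c\Lambda_q+\frac{C_q}{\br v^{2}}-c_qX^{\frac{2s}d},
\qquad\text{where}\quad
\Lambda_q:=\int_{\R^{d-1}}\frac{1-\br z^{-q}}{|z|^{d-1+2s}}\dd z .
\end{equation}
Here $C$ and $c$ do not depend on $q$. The number $\Lambda_q\ge0$ is finite, and it increases to $+\infty$ with $q$ by monotone convergence. So if $q\le d+1$ or $q$ is large, the right-hand side is negative as soon as the maximum is large. The theorem then follows by comparison with an explicit function of time.

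Several ideas are taken from \cite{Sil,IMS}. These are the contact point argument, the splitting of $Q$ into a singular and a non-singular part, and the two mechanisms behind the negative terms of \eqref{e:master}. So are the treatment of small $v'$ in Proposition~\ref{p:B} and the use of the entropy to reach $\gamma+2s=0$. The simplification comes from three changes.
\begin{itemize}
\item \emph{No cone of non-degeneracy.} In the term that has a sign, we replace $f(v'_*)$ by a bounded truncation with bounded support. We then integrate the two halves of this term in opposite orders (Proposition~\ref{p:G2}). No pointwise lower bound on the kernel is needed, and no level set has to be measured.
\item \emph{No splitting in $v'_*$.} One second difference inequality controls the barrier for all $v'_*$ at once (Proposition~\ref{p:G1}). Its error is quadratic in $|v'_*|/\br v$, so the energy absorbs it. This replaces the separate estimates of the terms $\cG$, $\cB_1$ and $\cB_3$ of \cite{IMS} for large $q$.
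\item \emph{No preliminary $L^\infty$ bound.} Inequality \eqref{e:master} holds for every $v$. Hence the contact point need not be pushed to large velocities, and small velocities need no separate argument.
\end{itemize}

\subsection{Organisation of the article}
Section~\ref{s:prelim} contains two classical facts, with proofs. Section~\ref{s:estimates} establishes \eqref{e:master}. Section~\ref{s:proof} deduces Theorem~\ref{t:main}.

\subsection{Notation}
The letters $C,c$ denote positive universal constants, which may change from line to line. Any further dependence is shown by a subscript, as in $C_q,c_q$.

\section{Preliminary results}\label{s:prelim}

In this section and the next, $f=f(v)\ge0$ is a bounded function on $\R^d$ that satisfies \eqref{e:hydro}.

\subsection{Carleman representation and cancellation lemma}

Fix $v$, and put $u=v'_*-v$ and $w=v'-v$. Then $u\perp w$, and $p:=u+w=v_*-v$. Let $\dd\mu=\delta(u\cdot w)\dd u\dd w$. By the coarea formula, this measure can be integrated with either variable first:
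\begin{equation}\label{e:fubini}
\iint F\dd\mu=\int_{\R^d}\frac1{|u|}\int_{w\perp u}F\dd w\dd u=\int_{\R^d}\frac1{|w|}\int_{u\perp w}F\dd u\dd w .
\end{equation}
For fixed $p$, the function $w\mapsto(p-w)\cdot w$ vanishes on the sphere $w=(p+|p|\sigma)/2$, where its gradient has length $|p|$. Hence also $\dd\mu=2^{1-d}|p|^{d-2}\dd\sigma\dd v_*$. Since $\sin\frac\theta2=|w|/|p|$ and $\cos\frac\theta2=|u|/|p|$, assumption \eqref{e:B} becomes
\begin{equation}\label{e:carleman}
B\dd\sigma\dd v_*=k\,\frac{|u|^{\nu+1}}{|w|^{d-1+2s}}\dd\mu .
\end{equation}
Here $k=2^{d-1}\tilde b$ is a function of $\tan\frac\theta2=|w|/|u|$, and $c\le k\le C$. This is Carleman's representation \cite{Car}, in the form used in \cite{Sil}.

For a bounded function $\varphi$ which vanishes at $v$ and is twice differentiable there, set
\[
\cL[\varphi]:=\iint f(v+u)\,\frac{\varphi(v+w)+\varphi(v-w)}2\;k\,\frac{|u|^{\nu+1}}{|w|^{d-1+2s}}\dd\mu .
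\]
The half sum is $O(\min(1,|w|^2))$ and $0\le\nu\le2$. Integrating in $w$ first therefore shows that the integral converges absolutely. If $\varphi\ge0$, the half sum can be replaced by $\varphi(v+w)$, by symmetry.

The next statement is the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}.

\begin{lemma}[Splitting of the collision operator]\label{l:split}
If $f$ is twice differentiable at $v$, then
\[
Q(f,f)(v)=\cL[f-f(v)]+Q_{ns},\qquad Q_{ns}:=C_S\,f(v)\int_{\R^d}f(v+u)|u|^\gamma\dd u,
\]
with a constant $0<C_S\le C$.
\end{lemma}

\begin{proof}
Restrict \eqref{e:boltzmann} to $\tan\frac\theta2>\eps$ and write the bracket as
\[
f(v'_*)\big[f(v')-f(v)\big]+f(v)\big[f(v'_*)-f(v_*)\big].
\]
By \eqref{e:carleman} and the symmetry $w\mapsto-w$, the integral of the first term tends to $\cL[f-f(v)]$ as $\eps\to0$.

For the second term let $I=\int f(v+u)|u|^\gamma\dd u$, which is finite because $-d<\gamma<2$. With $z\in\R^{d-1}$ and $|z|=\tan\frac\theta2$, the restricted integrals are
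\[
\iint f(v'_*)B\dd\sigma\dd v_*=I\int_{|z|>\eps}\frac{k\dd z}{|z|^{d-1+2s}},\qquad
\iint f(v_*)B\dd\sigma\dd v_*=I\int_{|z|>\eps}\frac{\br z^{-d-\gamma}\,k\dd z}{|z|^{d-1+2s}} .
\]
The first identity is \eqref{e:carleman} with $w=|u|z$. The second is \eqref{e:B} in stereographic coordinates, in which $\cos\frac\theta2=\br z^{-1}$ and $\dd\sigma=2^{d-1}\br z^{2-2d}\dd z$. The difference tends to $C_SI$, where $0<C_S\le C\Lambda_{d+\gamma}$.
\end{proof}

\subsection{A consequence of the hydrodynamic bounds}

\begin{lemma}[Truncation]\label{l:trunc}
For $L\ge2$ let $f_L=f\,\one_{\{f\le L,\ \br\cdot\le L\}}$. Then $\int(f-f_L)\le C/\ln L$. Moreover there is a universal $L_0$ such that $h:=f_{L_0}$ satisfies
\begin{equation}\label{e:lower}
\int_{\R^d}h(v+u)|u|^\nu\dd u\ge c\br v^\nu\qquad\text{for all }v\in\R^d .
\end{equation}
\end{lemma}

\begin{proof}
The inequality $-f\ln f\le f|v|^2+e^{-|v|^2}$ gives $\int f(\ln f)_+\le C$. So the mass of $f$ on $\{f>L\}$ is at most $C/\ln L$. Its mass on $\{\br\cdot>L\}$ is at most $(M_0+E_0)/L^2$. This proves the first claim.

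Choose $L_0$ so that $\int h\ge m_0/2$, and $r_0$ so that $L_0|B_{r_0}|=m_0/4$. Then $\int_{|u|\ge r_0}h(v+u)\dd u\ge m_0/4$. If $|u|\ge r_0$ and $h(v+u)\ne0$, then $\br v\le L_0+|u|\le C|u|$. Since $\nu\ge0$, we obtain \eqref{e:lower}.
\end{proof}

\section{Estimates on the collision operator}\label{s:estimates}

\subsection{Decomposition at a contact point}

Let $q\ge0$. Throughout this section, $\br\cdot^qf$ attains its maximum at a point $v$, and $f$ is twice differentiable at $v$. Thus $f(v)>0$. With
\[
\lambda:=\br v,\qquad X:=\lambda^{d+1}f(v),\qquad g(y):=f(v)\,\lambda^q\br y^{-q},
\]
we have $f\le g$, with equality at $v$. Put
\[
\eta:=\frac1{q+2}\le\frac12,\qquad \chi(y):=\one_{\{\br y\ge\eta\lambda\}} .
\]
Since $\br\cdot$ is $1$-Lipschitz,
\begin{equation}\label{e:near}
|w|\le\frac\lambda2\quad\Longrightarrow\quad
\frac\lambda2\le\br{v+w}\le2\lambda,\quad \chi(v+w)=1,\quad 2^{-q}\le\frac{g(v+w)}{f(v)}\le2^q .
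\end{equation}
By Lemma~\ref{l:split} and the linearity of $\cL$,
\begin{equation}\label{e:decomp}
Q(f,f)(v)=\cG_1+\cG_2+\cB+Q_{ns},
\end{equation}
where the two good terms and the bad term are
\[
\cG_1:=\cL[\chi g-f(v)],\qquad \cG_2:=-\cL[\chi(g-f)],\qquad \cB:=\cL[(1-\chi)f].
\]

We shall use one geometric fact. If $u\perp w$, then $v\cdot w=(v+u)\cdot w$, and therefore
\begin{equation}\label{e:tilt}
|v\cdot w|\le a\lambda|w|,\qquad\text{where}\quad a=a(u):=\min\Big(1,\frac{|v+u|}\lambda\Big).
\end{equation}
The energy controls $a^2$ on average. Indeed, let $R=\max(\lambda,|v+u|)$. Then $|u|\le2R$ and $a=|v+u|/R$, so that $|u|^\nu a^2\le4R^{\nu-2}|v+u|^2\le4\lambda^{\nu-2}|v+u|^2$. Hence
\begin{equation}\label{e:energy}
\int_{\R^d}f(v+u)|u|^\nu a^2\dd u\le4E_0\lambda^{\nu-2}.
\end{equation}

\subsection{The first good term}

\begin{prop}[Estimate of $\cG_1$]\label{p:G1}
We have $\cG_1\le\lambda^\gamma f(v)\big(-c\Lambda_q+C_q\lambda^{-2}\big)$.
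\end{prop}

\begin{proof}
Let $\phi(\tau)=\tau^{-q/2}$ for $\tau\ge\eta^2$, and $\phi(\tau)=0$ otherwise. Then
\begin{equation}\label{e:second}
\frac{\phi(\tau+\xi)+\phi(\tau-\xi)}2\le\tau^{-q/2}+C_q\frac{\xi^2}{\tau^2}
\qquad\text{for all }\tau\ge1,\ \xi\in\R .
\end{equation}
For $|\xi|\le\tau/2$ this is Taylor's formula, since $\phi$ is smooth on $[\tau/2,3\tau/2]$ and $|\phi''|\le C_q\tau^{-2}$ there. For $|\xi|>\tau/2$ it holds because $\phi\le\eta^{-q}$.

Fix $u$, and write $w=\lambda z$ with $z\perp u$. Then $\br{v\pm w}^2=\lambda^2(\tau\pm\xi)$, where $\tau=\br z^2$ and $\xi=2v\cdot z/\lambda$. Thus $(\chi g)(v\pm w)=f(v)\phi(\tau\pm\xi)$, and $|\xi|\le2a|z|$ by \eqref{e:tilt}. We integrate in $w$ first and use \eqref{e:second}:
\begin{align*}
\cG_1&\le\lambda^{-2s}f(v)\int_{\R^d}f(v+u)|u|^\nu\int_{z\perp u}\Big(\br z^{-q}-1+C_qa^2\frac{|z|^2}{\br z^4}\Big)\frac{k\dd z}{|z|^{d-1+2s}}\dd u\\
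&\le\lambda^{-2s}f(v)\int_{\R^d}f(v+u)|u|^\nu\big(-c\Lambda_q+C_qa^2\big)\dd u .
\end{align*}
Now apply $f\ge h$ and \eqref{e:lower} to the negative term, and \eqref{e:energy} to the positive one.
\end{proof}

\subsection{The second good term}

\begin{prop}[Estimate of $\cG_2$]\label{p:G2}
We have $\cG_2\le\lambda^\gamma f(v)\big(1-c_qX^{2s/d}\big)$.
\end{prop}

\begin{proof}
Let $0<r\le\lambda/2$. The integrand of $-\cG_2$ is non-negative. We may therefore replace $f(v+u)$ by $h(v+u)$ and keep only the region $|w|\le r$. There $\chi(v+w)=1$ and $|w|^{1-d-2s}\ge r^{-d-2s}|w|$. Hence
\[
-\cG_2\ge c\,r^{-d-2s}\big(J[g]-J[f]\big),\qquad
J[\varphi]:=\iint_{|w|\le r}h(v+u)\,\varphi(v+w)\,|u|^{\nu+1}|w|\dd\mu .
\]
In $J[g]$ we integrate in $w$ first. By \eqref{e:fubini}, \eqref{e:near} and \eqref{e:lower},
\[
J[g]=\int_{\R^d}h(v+u)|u|^\nu\int_{w\perp u,\ |w|\le r}g(v+w)|w|\dd w\dd u\ge c\,2^{-q}f(v)\,r^d\lambda^\nu .
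\]
In $J[f]$ we integrate in $u$ first. The integral of $h$ over any hyperplane is at most $C$, because $h\le L_0\one_{B_{L_0}}$. Also $|u|\le C\lambda$ wherever $h(v+u)\neq0$. So
\[
J[f]=\int_{|w|\le r}f(v+w)\int_{u\perp w}h(v+u)|u|^{\nu+1}\dd u\dd w
\le C\lambda^{\nu+1}\int_{|w|\le r}f(v+w)\dd w\le C\lambda^{\nu-1}.
\]
The last step uses $\br{v+w}\ge\lambda/2$ and the bounds on mass and energy. We have shown that, for a universal $C_1$,
\[
-\cG_2\ge c\,r^{-d-2s}\lambda^\nu\big(2^{-q}f(v)r^d-C_1\lambda^{-1}\big).
\]

Choose $r$ so that the first term in the bracket is twice the second, that is, $(r/\lambda)^d=2^{q+1}C_1/X$. This choice respects $r\le\lambda/2$ when $X\ge X_q:=2^{d+q+1}C_1$. It gives
\[
-\cG_2\ge c\,2^{-q}f(v)\lambda^\nu r^{-2s}=c_q\lambda^\gamma f(v)X^{2s/d}.
\]
When $X<X_q$, the claim follows from $\cG_2\le0$, once $c_q$ is decreased so that $c_qX_q^{2s/d}\le1$.
\end{proof}

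\subsection{The bad term}

\begin{prop}[Estimate of $\cB$]\label{p:B}
If $q\le d+1$ or $q\ge d+3$, then $\cB\le C\lambda^\gamma f(v)$, with $C$ independent of $q$.
\end{prop}

\begin{proof}
Only the set $D=\{w:\br{v+w}<\eta\lambda\}$ contributes to $\cB$. On this set $|w|\ge\lambda/2$, by \eqref{e:near}.

\smallskip\noindent\emph{Case $q\le d+1$.} We integrate in $w$ first. If some $w\perp u$ lies in $D$, then by \eqref{e:tilt}
\[
\lambda^2/4\ge\br{v+w}^2\ge\lambda^2+|w|^2-2a\lambda|w|\ge(1-a^2)\lambda^2,
\]
so that $a^2\ge3/4$. On $D$ we have $f(v+w)\le g(v+w)\le f(v)\lambda^{d+1}\br{v+w}^{-d-1}$. The integral of $\br\cdot^{-d-1}$ over any hyperplane is at most $C$. Therefore, for every $u\ne0$,
\[
\int_{w\perp u,\ w\in D}\frac{f(v+w)}{|w|^{d-1+2s}}\dd w\le Ca^2\lambda^{2-2s}f(v).
\]
Multiply by $f(v+u)|u|^\nu$, integrate in $u$, and use \eqref{e:energy}.

\smallskip\noindent\emph{Case $q\ge d+3$.} We integrate in $u$ first. For $w\in D$ and $u\perp w$, we have $|v+w|\le\eta\lambda$, and so
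\[
\br{v+u}^2=\lambda^2+|u|^2+2(v+w)\cdot u\ge(1-\eta)\big(\lambda^2+|u|^2\big).
\]
Our choice of $\eta$ gives $(1-\eta)^{-q/2}=(1+\frac1{q+1})^{q/2}\le2$. Hence
\[
f(v+u)\le g(v+u)\le2f(v)\br{u/\lambda}^{-q}\le2f(v)\br{u/\lambda}^{-d-3}.
\]
Since $\nu\le2$, it follows that
\[
\int_{u\perp w}f(v+u)|u|^{\nu+1}\dd u\le2f(v)\lambda^{\nu+d}\int_{\R^{d-1}}\br z^{-d}\dd z=Cf(v)\lambda^{\nu+d}.
\]
Consequently $\cB\le Cf(v)\lambda^{\nu+d}\int_Df(v+w)|w|^{-d-2s}\dd w\le C\lambda^\gamma f(v)$, by the bound on the mass.
\end{proof}

\subsection{The non-singular term}

\begin{prop}[Estimate of $Q_{ns}$]\label{p:ns}
For each $\eps\in(0,1]$ we have $Q_{ns}\le\lambda^\gamma f(v)\big(C+C_{q,\eps}\lambda^{-2}+\eps X^{2s/d}\big)$.
\end{prop}

\begin{proof}
We must estimate $\int f(v+u)|u|^\gamma\dd u$. If $\gamma\ge0$, this integral is at most $C\lambda^\gamma$, because $|u|\le2\lambda\br{v+u}$ and $\gamma<2$.

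Let $\gamma<0$. The region $|u|>\lambda/2$ contributes at most $4M_0\lambda^\gamma$. In the region $|u|\le\lambda/2$ we write $f=f_L+(f-f_L)$, with $L\ge2$ to be chosen.

By \eqref{e:near}, the contribution of $f_L$ vanishes if $\lambda>2L$. Otherwise it is at most $L\int_{|u|\le L}|u|^\gamma\dd u$. In both cases it is at most $C_L\lambda^{\gamma-2}$.

The function $f-f_L$ is at most $2^qf(v)$ in this region, by \eqref{e:near}. Its mass is at most $C/\ln L$, by Lemma~\ref{l:trunc}. Splitting at $|u|=\rho:=(f(v)\ln L)^{-1/d}$, we bound its contribution by
\[
C2^qf(v)\rho^{d+\gamma}+\frac{C\rho^\gamma}{\ln L}=C_q(\ln L)^{-1-\gamma/d}f(v)^{-\gamma/d}.
\]
Since $f(v)\le X\lambda^{-d}$ and $0<-\gamma\le2s$, we have $f(v)^{-\gamma/d}\le\lambda^\gamma(1+X^{2s/d})$. Since $\gamma>-d$, we can choose $L=L(q,\eps)$ so that $C_SC_q(\ln L)^{-1-\gamma/d}\le\eps$. The claim follows.
\end{proof}

\section{Maximum principle and proof of the theorem}\label{s:proof}

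\subsection{The sign of the collision operator}

Insert Propositions~\ref{p:G1}--\ref{p:ns} into \eqref{e:decomp}. Take $\eps=\min(1,c_q/2)$, where $c_q$ is the constant of Proposition~\ref{p:G2}. This proves \eqref{e:master}, and we now freeze its constants $C,c,C_q,c_q$. Fix a universal $q_0\ge d+3$ such that $c\Lambda_{q_0}\ge C+2$. We call $q$ \emph{admissible} if $q\in[0,d+1]\cup[q_0,\infty)$.

\begin{lemma}[Negativity at a large maximum]\label{l:sign}
For each admissible $q$ there are $N_q,\kappa_q>0$ such that, in the setting of Section~\ref{s:estimates},
\[
\lambda^qf(v)\ge N_q\quad\Longrightarrow\quad Q(f,f)(v)\le-\kappa_q\,\lambda^\gamma\max(1,X)^{2s/d}f(v).
\]
\end{lemma}

\begin{proof}
It is enough to bound the right-hand side of \eqref{e:master} by $-1-\frac12c_qX^{2s/d}$.

If $q\le d+1$, then $X\ge\lambda^qf(v)\ge N_q$. So it suffices to take $N_q$ with $\frac12c_qN_q^{2s/d}\ge C+C_q+1$.

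If $q\ge q_0$, then $C-c\Lambda_q\le-2$, and we only need $C_q\lambda^{-2}\le1+\frac12c_qX^{2s/d}$. When this fails, $\lambda^2<C_q$ and $X^{2s/d}<2C_q/c_q$. These two inequalities bound $\lambda^qf(v)=X\lambda^{q-d-1}$, and we take $N_q$ larger than that bound.
\end{proof}

\subsection{The first contact point}

From now on $f$ is the solution in Theorem~\ref{t:main}. Let $q$ be admissible, and let $N(t)\ge N_q$ be a $C^1$ function of $t>0$. Assume either that $N$ is a constant larger than $\sup\br v^qf_0$, or that $N(t)\to\infty$ as $t\to0$.

The function $\br v^qf$ is bounded and continuous. It tends to $0$ as $|v|\to\infty$, uniformly in $(t,x)$. Since $\T^d$ is compact, the inequality
\begin{equation}\label{e:goal}
\br v^qf(t,x,v)<N(t)\qquad\text{for all }(x,v)
\end{equation}
holds for small $t>0$. If it does not hold on all of $(0,T]$, then there is a first time $t_0>0$ at which equality occurs, at some point $(x_0,v_0)$. This point maximises $\br v^qf(t_0,\cdot,\cdot)$. There we have $\nabla_xf=0$ and $\br{v_0}^q\partial_tf\ge N'(t_0)$. Put $\lambda=\br{v_0}$ and $X=\lambda^{d+1}f(t_0,x_0,v_0)$. The equation and Lemma~\ref{l:sign} give
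\begin{equation}\label{e:contact}
\frac{N'(t_0)}{N(t_0)}\le\frac{Q(f,f)}f(t_0,x_0,v_0)\le-\kappa_q\,\lambda^\gamma\max(1,X)^{2s/d},
\qquad N(t_0)=X\lambda^{q-d-1}.
\end{equation}
It remains to choose $N$ so that \eqref{e:contact} is impossible. Since $\br v\le1+|v|\le\sqrt2\br v$, we may use either weight in the theorem.

\subsection{Propagation of pointwise moments}

Let $q$ be admissible and $f_0\le C_0(1+|v|)^{-q}$. Take the constant function $N=\max(N_q,2C_0)$. Then $N'=0$, which contradicts \eqref{e:contact}. So \eqref{e:goal} holds at all times, and part \eqref{i:prop} is proved.

\subsection{Appearance of pointwise moments}

Let $q$ be admissible, and let $\beta$ satisfy
\begin{equation}\label{e:beta}
\beta\ge\frac d{2s}\qquad\text{and}\qquad q\le d+1+\beta\gamma .
\end{equation}
Take $N(t)=N_0(1+t^{-\beta})$ with $N_0\ge N_q$. At a first contact point, \eqref{e:contact}, \eqref{e:beta} and $\lambda\ge1$ would give
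\[
\frac{N_0^{1/\beta}}{t_0}\le N(t_0)^{1/\beta}=X^{1/\beta}\lambda^{(q-d-1)/\beta}
\le\max(1,X)^{2s/d}\lambda^\gamma\le-\frac{N'(t_0)}{\kappa_qN(t_0)}\le\frac\beta{\kappa_qt_0}.
\]
This is false once $N_0>(\beta/\kappa_q)^\beta$. For such an $N_0$ we conclude that
\begin{equation}\label{e:appear}
f(t,x,v)\le N_0\big(1+t^{-\beta}\big)\br v^{-q}\qquad\text{on }(0,T]\times\T^d\times\R^d .
\end{equation}

If $\gamma\le0$, take $\beta=\frac d{2s}$ and $q=d+1+\frac{d\gamma}{2s}$. Then \eqref{e:beta} holds. Also $q\in[1,d+1]$, because $-2s\le\gamma\le0$, so $q$ is admissible. This proves part \eqref{i:soft}.

If $\gamma>0$, take $\beta=\beta(q)=\frac d{2s}+\frac{(q-d-1)_+}\gamma$. Then \eqref{e:beta} holds, which proves part \eqref{i:hard} for admissible $q$. Any other $q>0$ has the form $(1-\alpha)(d+1)+\alpha q_0$ with $0<\alpha<1$. Raise the bounds \eqref{e:appear} for $d+1$ and for $q_0$ to the powers $1-\alpha$ and $\alpha$, and multiply them. The function $\beta(\cdot)$ is affine on $[d+1,q_0]$, and $1+t^{-\beta}$ lies between $\max(1,1/t)^\beta$ and twice that number. We obtain \eqref{e:appear} for $q$, with exponent $\beta(q)$. The proof of Theorem~\ref{t:main} is complete. \qed

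\begin{thebibliography}{99}

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani and B.~Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{CS} S.~Cameron and S.~Snelson, \emph{Velocity decay estimates for Boltzmann equation with hard potentials}, arXiv:1910.01613.

\bibitem{Car} T.~Carleman, \emph{Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann}, Acta Math. 60 (1933), 91--146.

\bibitem{CV} P.~Constantin and V.~Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

\bibitem{FRW} X.~Fern\'andez-Real, X.~Ros-Oton and M.~Weidner, \emph{Regularity for the Boltzmann equation conditional to pressure and moment bounds}, arXiv:2408.03067.

\bibitem{GPV} I.~M.~Gamba, V.~Panferov and C.~Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. 194 (2009), 253--282.

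\bibitem{GHS} W.~Golding, C.~Henderson and L.~Silvestre, \emph{Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations}, arXiv:2605.20426.

\bibitem{HST1} C.~Henderson, S.~Snelson and A.~Tarfulea, \emph{Classical solutions of the Boltzmann equation with irregular initial data}, arXiv:2207.03497.

\bibitem{HST2} C.~Henderson, S.~Snelson and A.~Tarfulea, \emph{Decay estimates and continuation for the non-cutoff Boltzmann equation}, arXiv:2311.02235.

\bibitem{IL} C.~Imbert and A.~Loher, \emph{Conditional appearance of decay for the non-cutoff Boltzmann equation in a domain}, arXiv:2501.04368.

\bibitem{IMS} C.~Imbert, C.~Mouhot and L.~Silvestre, \emph{Decay estimates for large velocities in the Boltzmann equation without cutoff}, J. \'Ec. polytech. Math. 7 (2020), 143--183; arXiv:1804.06135.

\bibitem{IS} C.~Imbert and L.~Silvestre, \emph{Regularity for the Boltzmann equation conditional to macroscopic bounds}, arXiv:2005.02997.

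\bibitem{OS} Z.~Ouyang and L.~Silvestre, \emph{Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain}, arXiv:2305.02392.

\bibitem{Sil} L.~Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. 348 (2016), 69--100.

\end{thebibliography}

\end{document}
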